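\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Green-type estimates and Liouville theorems for $p$-Laplace\\
equations with Hardy-type potentials in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a radial potential comparable to $|x|^{-p}$ or to $-|x|^{-p}$, where $1<p<\infty$.
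We prove matching upper and lower pointwise bounds for the positive solutions of
$$-\Delta_p u-Vu^{p-1}=\nu\ge0$$
in an exterior domain of $\R^N$. No symmetry of $\nu$ and no smallness of $V$ is required, and the
critical Hardy potential is included. Apart from a local Wolff potential and two boundary terms, $u^{p-1}$ is comparable to a
\emph{linear} potential of $\nu$ with an explicit kernel. For $V=0$ and $p\neq2$ this is false.

As a consequence, for every weight $f\ge0$ and every real $q\neq p-1$ we find a necessary and sufficient
condition for $-\Delta_p u-Vu^{p-1}=fu^q$ to have a positive super-solution near infinity.
The proofs rest on an exact Riccati equation for a weighted spherical mean of the flux.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction and Results}

This paper is concerned with positive (super)\,solutions of
\begin{equation}\label{e:MAIN}
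\LL u:=-\Delta_p u-V(x)u^{p-1}=f(x)u^q\quad\mbox{in}\quad B^c_\rho:=\{x\in\R^N:|x|>\rho\}.
\end{equation}
Here $N\ge2$, $1<p<\infty$, $q\in\R$, $\rho\ge1$, $0\le f\in L^\infty_{loc}(B_1^c)$, and $V$ has the size of the
Hardy potential. We call $0<u\in W^{1,p}_{loc}\cap C(B_\rho^c)$ \emph{$\LL$-super-harmonic} if the distribution
$\nu=\LL u$ is nonnegative. Then $\nu$ is a Radon measure, and $u$ is a \emph{super-solution} to \eqref{e:MAIN}
if $\nu\ge fu^q$.

The problem is to decide for which $V$, $f$ and $q$ a positive super-solution exists. For pure powers it was solved by
Liskevich, Lyakhova and Moroz. Let $\mu\le C_H:=|\frac{N-p}{p}|^p$, and let $\gamma_-\le\gamma_+$ be the exponents for which
$|x|^\gamma$ solves $-\Delta_pu=\mu|x|^{-p}u^{p-1}$.

\smallskip\noindent
\textbf{Theorem A\,} (\cite{LLM}).
\textit{Let $V=\mu|x|^{-p}$, $f=|x|^{-\sigma}$, $q\ne p-1$ and
$\Lambda_*(q)=p+\min_\pm\gamma_\pm(q-p+1)$. A positive super-solution to \eqref{e:MAIN} exists exactly when
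$\sigma>\Lambda_*(q)$, or when $\sigma=\Lambda_*(q)$, $\mu=C_H$ and $q<-1$.}
\smallskip

The proof compares $u$ with radial barriers; see \cite{AS} for a related method. Such barriers see only the extreme
values of $f$ on spheres, and they have to be constructed anew for each $V$. A criterion for general data
requires knowing how $u$ depends on $\nu$. For $p=2$ this is provided by the Green function, and it leads to the
criteria of \cite{BC,KV}. For $p\neq2$ and $V=0$ the substitute is the theorem of Kilpel\"ainen and Mal\'y.

\smallskip\noindent
\textbf{Theorem B\,} (\cite{KM}).
\textit{Let $p<N$, let $u$ be $p$-super-harmonic in $\R^N$ with $\inf u=0$, and let $\nu=-\Delta_pu$. Then}
$$u(x)\approx\int_0^\infty\Big(\frac{\nu(B(x,s))}{s^{N-p}}\Big)^{\frac1{p-1}}\frac{ds}{s}.$$

Here $\approx$ means that the ratio is bounded above and below by positive constants.
Theorem B underlies the solvability criteria of Phuc and Verbitsky \cite{PV} for $q>p-1$ and of Cao and Verbitsky \cite{CV} for
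$0<q<p-1$. Jaye and Verbitsky \cite{JV1,JV2} obtained bilateral bounds for very general potentials $V\ge0$, the upper bound
under a smallness assumption. Their bounds contain exponentials of nonlinear potentials of $V$, with different constants on the two sides.
For the Hardy potential the two sides therefore differ by a power of $|x|$, and they do not locate the critical line in Theorem A.
To our knowledge, matching bounds for general $\nu$ have not been available for any $\mu\ne0$ when $p\neq2$.

We prove such bounds under the following assumptions.
\begin{enumerate}
\item[$(V_1)$] $V$ is measurable, radial, of constant sign, and $\Lambda^{-1}\le|x|^p|V(x)|\le\Lambda$ for some $\Lambda\ge1$.
\item[$(V_2)$] The equation $\LL u=0$ has a radial solution which is positive for $|x|\ge1$.
\end{enumerate}
Condition $(V_2)$ is automatic if $V<0$. After a dilation it holds whenever there is an $\LL$-super-harmonic function near infinity
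(Remark \ref{r:V2}), so it is no restriction.

Let $g$ be the \emph{small} radial solution of $\LL u=0$: among those positive on $[1,\infty)$ with $g(1)=1$, it has the least $g'(1)$.
Let $\psi$ be the \emph{large} radial solution, with $\psi(1)=0$ and $\psi'(1)=1$. Writing $s^{[\alpha]}=|s|^{\alpha-1}s$, define
\begin{gather*}
w(r):=r^{N-1}\big(g^{p-1}(\psi')^{[p-1]}-\psi^{p-1}(g')^{[p-1]}\big),\qquad
K(r,s):=\frac{\big(g(\max\{r,s\})\,\psi(\min\{r,s\})\big)^{p-1}}{w(s)},\\
\W\nu(x):=\int_0^{|x|/4}\Big(\frac{\nu(B(x,s))}{s^{N-p}}\Big)^{\frac1{p-1}}\frac{ds}{s}.
\end{gather*}
For $p=2$ the function $w$ is the constant Wronskian, and $K$ is the Sturm--Liouville Green function.

\begin{theorem}\label{t:GREEN}
Assume $(V_1)$ and $(V_2)$. Let $u$ be $\LL$-super-harmonic in $B_1^c$ and $\nu=\LL u$. Put
$$c_0(u)=\min_{|x|=2}u,\qquad c_\infty(u)=\liminf_{|x|\to\infty}\frac{u}{\psi}.$$
Then for $|x|\ge2$, with constants depending only on $N$, $p$ and $V$,
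\begin{equation}\label{e:GREEN}
u(x)\approx\W\nu(x)+\Big(\int_{|z|\ge2}K(|x|,|z|)\,d\nu(z)\Big)^{\frac1{p-1}}+c_0(u)\,g(x)+c_\infty(u)\,\psi(x).
\end{equation}
\end{theorem}

This settles the existence problem for \eqref{e:MAIN} with an arbitrary weight. Set
$$\beta=\frac q{p-1},\qquad A_j=\{e^j\le|x|<e^{j+1}\},\qquad k_j=\frac{g(e^j)^{p-1}}{w(e^j)},$$
$$I_-=\int_{B_2^c}f\,\frac{g^q\psi^{p-1}}{w}\,dx,\qquad I_+=\int_{B_2^c}f\,\frac{\psi^qg^{p-1}}{w}\,dx .$$
Below, $\lambda$ ranges over bounded nonnegative integrable functions and $\|\lambda\|=\int\lambda\,dx$.

\begin{theorem}\label{t:MAIN}
Assume $(V_1)$, $(V_2)$ and $q\neq p-1$. Equation \eqref{e:MAIN} has a positive super-solution in some exterior domain
if and only if the corresponding condition below holds. In that case it also has a positive solution in some exterior domain.
\begin{enumerate}
\item[$(i)$] For $q>p-1$: \ $I_-<\infty$ and $\sup_{B_2^c}g^{\beta-1}\,\W f<\infty$.
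\item[$(ii)$] For $0<q<p-1$: \ $I_+<\infty$ and $\sum_{j\ge2} k_j\kappa_j^{1/(1-\beta)}<\infty$, where
$\displaystyle\kappa_j=\sup_{\|\lambda\|\le1}\int_{A_j}f\,(\W\lambda)^q\,dx$.
\item[$(iii)$] For $q\le0$: \ $\sum_{j\ge2} k_j\kappa_j<\infty$, where
$\displaystyle\kappa_j=\inf_\lambda\Big\{\|\lambda\|+\int_{A_j}f\,(\psi+\W\lambda)^q\,dx\Big\}$.
\end{enumerate}
\end{theorem}

The quantities $\W f$ and $\kappa_j$ measure the concentration of $f$ inside one annulus. Without concentration a single integral remains.

\begin{corollary}\label{c:INT}
Suppose in addition that $\operatorname{ess\,sup}_{A_j}f\le C|A_j|^{-1}\int_{A_j}f\,dx$ for all $j\ge1$. Then the criterion is
$I_-<\infty$ if $q>p-1$, and $I_+<\infty$ if $q<p-1$.
\end{corollary}

This is the counterpart of the theorems of Atkinson \cite{At} and Belohorec \cite{Be} for the equation $-u''=fu^q$, where $g=1$ and $\psi\approx r$.

\begin{remark}\label{r:ex}
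$(i)$ Let $V=\mu|x|^{-p}$ with $0\neq\mu<C_H$. Then
$$K(r,s)\approx s^{p-N}\min\{(r/s)^{\gamma_-},(r/s)^{\gamma_+}\}^{p-1},\qquad
I_\pm\approx\int_{B_2^c} f\,|x|^{\gamma_\pm(q-p+1)+p-N}dx .$$
$(ii)$ Let $p\neq N$, $\gamma_*=\frac{p-N}p$, and $V=(C_H+\epsilon\log^{-2}|x|)|x|^{-p}$ near infinity. Suppose that the equation
$\frac{p-1}2|\gamma_*|^{p-2}\alpha(2-p\alpha)=\epsilon$ has roots $\alpha_-<\alpha_+$. Then (see the Appendix)
$$I_\pm\approx\int_{B_2^c} f\,|x|^{\gamma_*(q-p+1)+p-N}(\log|x|)^{1+\alpha_\pm(q-p+1)}dx .$$
For $\epsilon=0$ we have $\alpha_-=0$ and $\alpha_+=2/p$. Together with $(i)$ this gives Theorem A for $\mu\ne0$.
The threshold $q=-1$ is the convergence threshold of $\int^\infty t^{2(q+1)/p-1}dt$. For $\epsilon<0$ a second threshold appears:
the critical line also carries super-solutions when $q>p-1+2/|\alpha_-|$.
\smallskip\\
$(iii)$ The lower bound on $|V|$ cannot be dropped. Let $V=0$, $p<N$, and $\nu_j=e^{j(p-N)}\nu(A_j)$.
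By Theorem B the distant annuli contribute $\sum\nu_j^{1/(p-1)}$ to $u$, whereas \eqref{e:GREEN} would give $(\sum\nu_j)^{1/(p-1)}$.
Thus it is the potential that makes distant masses add linearly in $u^{p-1}$.
\smallskip\\
$(iv)$ The radial symmetry of $V$ is used in an essential way. Nothing of the kind is assumed about $u$, $\nu$ or $f$.
\end{remark}

Let us describe the proof of Theorem \ref{t:GREEN}. Local estimates lose a constant factor on each annulus, and these losses add up to a power of $|x|$.
We replace them by an identity. Averaging the field $|\nabla\log u|^{p-2}\nabla\log u$ over spheres is a familiar device in oscillation
theory \cite{NS,DR}, where it yields a Riccati inequality. We average with the weight $u^{-M}$, for large $M$, and keep the defect in this inequality.
The defect is a measure $S\ge0$, which consists of a weighted copy of $\nu$ and of the nonradial energy of $u$.
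The main step is to show that $S$ and $\nu$ control each other over arbitrarily long ranges of radii. This reduces \eqref{e:GREEN} to a scalar logistic equation.

Section 2 collects local estimates and facts about radial solutions. Theorem \ref{t:GREEN} is proved in Section 3, and
Theorem \ref{t:MAIN} and Corollary \ref{c:INT} in Section 4. The Appendix deals with the radial equation.

\section{Background, framework and auxiliary facts}

We assume $(V_1)$ and $(V_2)$, and write $V(x)=a(\log|x|)|x|^{-p}$ and $p'=p/(p-1)$. In Sections 2 and 3 the function $u$ is $\LL$-super-harmonic in $B_1^c$,
$\nu=\LL u$, and the constants in $\lesssim$ and $\approx$ do not depend on $u$. By mollification, the identity $\LL u=\nu$ can be tested with
any compactly supported function in $W^{1,p}\cap C$. Put
$$m(r)=\min_{|x|=r}u,\qquad T_j=\frac{e^{j(p-N)}\nu(A_j)}{m(e^j)^{p-1}} .$$
For a sequence $(x_j)$ we write $x_k^{(l)}=\sum_{|j-k|\le l}x_j$. Likewise $A_k^{(l)}=\bigcup_{|j-k|\le l}A_j$.

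\paragraph{Known results.}
Let $s_*=\frac{N(p-1)}{N-p}$ if $p<N$, and $s_*=\infty$ otherwise. Fix $\eps\in(0,p-1)$ with $(1+2\eps)(p-1)<s_*$.
The function $z$ below is positive and lies in $W^{1,p}_{loc}\cap C$.

\emph{Weak Harnack inequality} \cite{Tr}. If $-\Delta_pz+Cz^{p-1}\ge0$ in a domain $G$, and $G'\Subset G$ is open, then
$\|z\|_{L^s(G')}\lesssim\inf_{G'}z$ for $0<s<s_*$. The value $s=\infty$ is allowed if $p>N$. In particular $m(r)\approx m(r')$ if $r\approx r'$ and $r,r'\ge3/2$.

\emph{Wolff bound for sub-solutions} \cite{KM,Ma}. If $p\le N$, $s>p-1$, and $-\Delta_pz\le\nu'$ in $B(x,2\rho)$ for a measure $\nu'\ge0$, then
\begin{equation}\label{e:Maly}
z(x)\lesssim\Big(\rho^{-N}\int_{B(x,\rho)}z^s\Big)^{1/s}+\int_0^{2\rho}\Big(\frac{\nu'(B(x,r))}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r .
\end{equation}

\emph{Comparison principle.} On a bounded annulus, let $u_1$ be a sub-solution and $u_2>0$ a super-solution of $\LL u=f\ge0$, both continuous up to the boundary.
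If $u_1\le u_2$ on the boundary, then $u_1\le u_2$. For $V>0$ see \cite[Section 2]{LLM}; for $V<0$ this follows from monotonicity.

We also use the Harnack inequality and the $C^{1,\alpha}$ estimates for solutions \cite{Tr,To}, and the existence of a solution between ordered sub- and super-solutions \cite{DH}.

\paragraph{Local estimates.}
The first lemma adapts Theorem B to the operator $\LL$ on a single annulus.

\begin{lemma}\label{l:local}
Let $|x|=r\ge2$ and $i(\rho)=\inf_{B(x,\rho)}u$. Then $\nu(B(x,r/4))\lesssim r^{N-p}m(r)^{p-1}$, so that $T_j\lesssim1$ for $j\ge1$. Moreover,
\begin{gather}
\big(\rho^{p-N}\nu(B(x,\rho))\big)^{\frac1{p-1}}\lesssim i(\rho)-i(4\rho)+(\rho/r)^{p'}i(4\rho)\qquad(\rho\le r/16),\label{e:incr}\\
u(x)\approx m(r)+\W\nu(x).\label{e:local}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $-\Delta_pz+Cz^{p-1}\ge\nu'\ge0$ near a closed ball $B$, and $\inf_Bz=1$. Let $\eta$ be a cut-off function.
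Testing with $\eta^pz^{-\eps}$ and using the weak Harnack inequality, we bound $\int z^{-1-\eps}|\nabla z|^p$ near $B$.
Since $|\nabla z|^{p-1}\le z^{-1-\eps}|\nabla z|^p+z^{(1+\eps)(p-1)}$, a further test with a cut-off function gives $\nu'(B)\lesssim1$.

After scaling, this proves the first claim. It also applies in $B(x,4\rho)$ to $z=u-i(4\rho)+(\rho/r)^{p'}i(4\rho)$, because
$u\le(r/\rho)^{p'}z$ and hence $|V|u^{p-1}\lesssim\rho^{-p}z^{p-1}$. This proves \eqref{e:incr}.
Summing \eqref{e:incr} over $\rho=4^{-j}r/16$ gives the lower bound in \eqref{e:local}.

For the upper bound we may assume $p\le N$. Apply \eqref{e:Maly} with $\nu'=\nu+Cr^{-p}u^{p-1}$ and $\rho=\delta r$.
The averages of $u^{p-1}$ over the balls $B(x,s)$, $s\le r/4$, are $\lesssim u(x)^{p-1}$. Therefore
$u(x)\le C_\delta\, m(r)+C\,\W\nu(x)+C\delta^{p'}u(x)$. Take $\delta$ small.
\end{proof}

We say that $u$ is \emph{normalized at $k$} if a dilation and a multiplication have been made which turn $e^k$ and $m(e^k)$ into $1$.

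\begin{lemma}\label{l:peak}
There is $K_0\ge1$ such that, if $k\ge4$ and $u$ is normalized at $k$, then
$$\int_{A_k^{(1)}\cap\{u>K_0\}}\big(u^{(1+2\eps)(p-1)}+u^{-1-\eps}|\nabla u|^p\big)\,dx\lesssim T_k^{(3)} .$$
\end{lemma}

\begin{proof}
For large $K_0$, \eqref{e:local} gives $u\lesssim\W\nu$ on $Z=A_k^{(2)}\cap\{u>K_0\}$. Let $p-1\le s<s_*$.
The $L^{s/(p-1)}$ norm of $\nu'(B(\cdot,\rho))$ is at most $C\rho^{N(p-1)/s}\nu'(\R^N)$ for any measure $\nu'$. Summing over dyadic $\rho$ we get
\begin{equation}\label{e:WLs}
\int_{A_k^{(2)}}(\W\nu)^s\,dx\lesssim\nu(A_k^{(3)})^{\frac s{p-1}} .
\end{equation}
As $T_j\lesssim1$, it follows that $\int_Zu^{(1+2\eps)(p-1)}\lesssim T_k^{(3)}$. Now test $\LL u=\nu$ with $\eta^p(1-(K_0/u)^\eps)^+$, where $\eta$ is
supported in $A_k^{(2)}$ and equals $1$ on $A_k^{(1)}$. Young's inequality gives
$\int_Z\eta^pu^{-1-\eps}|\nabla u|^p\lesssim T_k^{(2)}+\int_Zu^{(1+\eps)(p-1)}$.
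\end{proof}

\paragraph{Two elementary inequalities.}
Let $\varphi$ be a bounded Sobolev function on the unit sphere with mean $\bar\varphi$, and let $s>1$. Then
\begin{equation}\label{e:Poinc}
\int|\varphi-\bar\varphi|^s\lesssim\int\min\{|\nabla\varphi|^s,|\nabla\varphi|\},
\end{equation}
with a constant depending on $\sup|\varphi|$. Indeed, if $c$ is a median of $\varphi$, the $L^1$ Poincar\'e inequality for $(\varphi-c)^{[s]}$
gives $\int|\varphi-c|^s\lesssim\int|\varphi-c|^{s-1}|\nabla\varphi|$. Use Young's inequality where $|\nabla\varphi|\le1$, and boundedness elsewhere.

Next let $x_j,b_j\ge0$ and $0<\vartheta\le\frac12$. Suppose that $x_k\le b_k+\vartheta\max_{|j-k|\le l}x_j$ for all $k$ in an interval $J$ of integers.
Iterating until the index leaves $J$, we obtain
\begin{equation}\label{e:iter}
x_k\le2\sum_{j\in J}2^{-|j-k|/l}b_j+2^{-\dist(k,\mathbb Z\setminus J)/l}\max_{0<\dist(j,J)\le l}x_j\qquad(k\in J).
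\end{equation}
If $J$ is a half-line, this requires $\vartheta^n\max\{x_j:j\in J,\ |j-k|\le ln\}\to0$.

\paragraph{Radial solutions.}
Radial functions are also regarded as functions of $t=\log r$. For a radial $h>0$ put $y_h=\frac d{dt}\log h$ and $F_h=y_h^{[p-1]}$.
Then $\LL h=0$ is equivalent to the Riccati equation
\begin{equation}\label{e:Ric}
F'=-H(F)-a(t),\qquad H(F):=(p-1)|F|^{p'}+(N-p)F .
\end{equation}
A right-continuous $F\in BV_{loc}(0,\infty)$ is called \emph{admissible} if $F'\le-H(F)-a$ in the sense of measures. Put $D=F_\psi-F_g$. Then
\begin{equation}\label{e:Kdiag}
K(r,r)=\frac{(g\psi)^{p-1}}{w}=\frac{r^{p-N}}{D(\log r)} .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{l:radial}
There are an integer $t_0\ge4$ and a constant $c_*>0$ with the following properties.
\begin{enumerate}
\item[$(i)$] Every admissible $F$ satisfies $F_g\le F\le F_\psi$. On $[t_0,\infty)$ the functions $F_g$, $F_\psi$ are bounded, $D>0$ and $|D'|\lesssim D$.
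\item[$(ii)$] Let $t\ge t_0$. If $a>0$, then $[F_g,F_\psi]$ does not meet $(-c_*,c_*)$. If $a<0$, then $F_g\le-c_*$, $F_\psi\ge c_*$, and
$-H(F)-a\ge\frac1{2\Lambda}$ for $|F|\le c_*$.
\item[$(iii)$] Let $t\ge t_0$, $\theta\in[0,1]$ and $y^{[p-1]}=F=F_g+\theta D$. Then $y-y_g\approx\theta D$, \ $y_\psi-y\approx(1-\theta)D$, and
$$(1-\theta)H(F_g)+\theta H(F_\psi)-H(F)\approx\theta(1-\theta)D^2 .$$
\item[$(iv)$] $\psi/g\to\infty$. If $h$ is a positive radial solution near infinity and is not a multiple of $g$, then $h\approx\psi$ and $F_h-F_g\approx D$ for large $t$.
\end{enumerate}
\end{lemma}

\section{Riccati equation and positive super-solutions}

\subsection{The averaged equation}

Write $x=e^t\omega$. In this section $\nabla$ and $\dv$ refer to the cylinder $\R\times\mathbb S^{N-1}$, $d\omega$ is the uniform probability measure, and $\e$ is
the unit vector in the $t$ direction. We keep the notation $A_j$ for $[j,j+1)\times\mathbb S^{N-1}$. Let $v=\log u$ and $X=|\nabla v|^{p-2}\nabla v$.
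Testing $\LL u=\nu$ with $\eta\,|x|^{p-N}u^{1-p}$ gives
\begin{equation}\label{e:cyl}
-\dv X-(N-p)X\cdot\e-(p-1)|X|^{p'}=a+\tilde\nu,
\end{equation}
where $\tilde\nu$ is the image of $|\mathbb S^{N-1}|^{-1}|x|^{p-N}u^{1-p}\nu$ on the cylinder.

Given $y\in\R$, put $\xi=\nabla v-y\e$, $Y=y^{[p-1]}\e$, and
$$\Phi_y(\xi)=(|y|+|\xi|)^{p-2}|\xi|^2,\qquad \mathcal B(X,Y)=|X|^{p'}-|Y|^{p'}-p'y\,(X-Y)\cdot\e .$$
We use the standard algebraic inequalities
\begin{equation}\label{e:alg}
(X-Y)\cdot\xi\approx\mathcal B(X,Y)\approx\Phi_y(\xi),\qquad|X-Y|\lesssim(|y|+|\xi|)^{p-2}|\xi| .
\end{equation}
If $|y|\approx1$, then also
\begin{equation}\label{e:lin}
\big|X-Y-|y|^{p-2}\big(\xi+(p-2)(\xi\cdot\e)\e\big)\big|\lesssim\Phi_y(\xi).
\end{equation}
For small $\xi$ this is Taylor's formula. For other $\xi$ it follows from $|\xi|+|\xi|^{p-1}\lesssim|\xi|^p$.

For a parameter $M\ge1$ define
$$U(t)=\Big(\int u^{-M}d\omega\Big)^{-1/M},\qquad d\pi_t=(U/u)^Md\omega,\qquad F(t)=\int X\cdot\e\,d\pi_t .$$
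Each $\pi_t$ is a probability measure. Unless stated otherwise, $y=y(t)$ is now given by $y^{[p-1]}=F$. Put
$$E(t)=\int|X|^{p'}d\pi_t-|F|^{p'}=\int\mathcal B(X,Y)\,d\pi_t\approx\int\Phi_y(\xi)\,d\pi_t .$$
Let $\bar\nu$ be the projection of $(U/u)^M\tilde\nu$ onto the $t$ axis.

\begin{lemma}\label{l:avg}
There is a measure $S\approx\bar\nu+ME\,dt$, with constants independent of $M$, such that
\begin{equation}\label{e:avg}
F'=-H(F)-a-S .
\end{equation}
In particular, the right-continuous version of $F$ is admissible.
\end{lemma}

\begin{proof}
We have $(\log U)'=\int v_t\,d\pi_t$, and therefore
$$\int X\cdot\big(\nabla v-(\log U)'\e\big)\,d\pi_t=\int(X-Y)\cdot\xi\,d\pi_t\approx E .$$
Test \eqref{e:cyl} with $\eta(t)(U/u)^M$. This gives \eqref{e:avg} with
$S=\bar\nu+\big((p-1)E+M\int(X-Y)\cdot\xi\,d\pi_t\big)dt$.
\end{proof}

\begin{remark}\label{r:V2}
This computation does not use $(V_2)$. The solution of \eqref{e:Ric} which agrees with $F$ at some $t_1$ stays above $F$, so it exists for all $t\ge t_1$.
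Thus an $\LL$-super-harmonic function near infinity yields a positive radial solution near infinity.
\end{remark}

By Lemma \ref{l:radial} we can write $F=F_g+\theta D$ with $0\le\theta\le1$. On $[t_0,\infty)$ equation \eqref{e:avg} becomes
\begin{equation}\label{e:logistic}
\theta'=\varkappa(t)\,D\,\theta(1-\theta)-\frac SD,\qquad\varkappa\approx1 .
\end{equation}
Put $P_-=\log(U/g)$ and $P_+=\log(U/\psi)$.

\begin{lemma}\label{l:growth}
If $M$ is large enough, then for $t_0\le s\le t$
\begin{align*}
c\int_{(s,t]}\frac{dS}D-C&\le P_-(t)-P_-(s)\le C+C\int_s^tD\theta,\\
c\int_{(s,t]}\frac{dS}D-C&\le P_+(s)-P_+(t)\le C+C\int_s^tD(1-\theta).
\end{align*}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $M$. We have $(\log U)'-y=\int\xi\cdot\e\,d\pi_t$ and $\int(X-Y)\cdot\e\,d\pi_t=0$. Hence \eqref{e:lin} gives
\begin{equation}\label{e:drift}
|(\log U)'-y|\lesssim E\qquad\mbox{where }|F|\ge c_*/2 .
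\end{equation}
Where $|F|<c_*/2$ we have $a<0$ and $y-y_g\gtrsim1$. There we use $|\xi|\le\delta+C_\delta\Phi_y(\xi)$ with $\delta$ small. In both cases
$$|P_-'-(y-y_g)|\le\tfrac12(y-y_g)+CE .$$
By Lemma \ref{l:avg}, the bound $D\lesssim1$ and \eqref{e:logistic},
$$M\int_s^tE\lesssim\int_{(s,t]}\frac{dS}D\le1+C\int_s^tD\theta .$$
Since $y-y_g\approx D\theta$, for large $M$ the increment of $P_-$ lies between $c\int D\theta-C$ and $C\int D\theta+C$.
This proves the first line. The second is obtained in the same way, with $y_\psi-y\approx D(1-\theta)$.
\end{proof}

From now on $M$ is fixed. For $j\ge t_0$ put
$$S_j=S([j,j+1)),\qquad\hat S_j=\int_{[j,j+1)}\frac{dS}D\approx\frac{S_j}{D(j)},\qquad\hat T_j=\frac{T_j}{D(j)} .$$
By \eqref{e:logistic}, $\hat S_j\lesssim1$. By Lemma \ref{l:growth}, $P_\pm$ and $\log U$ have bounded oscillation on unit intervals.
The weak Harnack inequality gives $U\lesssim m$ at some point of each unit interval. Hence
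\begin{equation}\label{e:Um}
U(t)\approx m(e^t)\quad\mbox{and}\quad(U/u)^M\lesssim1\qquad(t\ge t_0).
\end{equation}

\subsection{The defect controls the measure}

\begin{proposition}\label{p:TS}
We have $\hat T_k\lesssim1$, and $\sum_{j\in J}\hat T_j\lesssim1+\sum_{j\in J}\hat S_j$ for every interval $J\subset[t_0,\infty)$ of integers.
\end{proposition}

\begin{proof}
Let $k\ge t_0+3$ and normalize $u$ at $k$. Choose $K_1\ge K_0$, independent of $u$ and $k$, so that $\varphi=(U/u)^M\le\frac12$ on $Z=A_k^{(1)}\cap\{u>K_1\}$.
The function $\varphi$ is bounded, has mean $1$ on every sphere, and $|\nabla_\omega\varphi|\le M\varphi|\xi|$. For $s=\max\{2,p\}$ and bounded $y$ we have
$\min\{|\xi|^s,|\xi|\}\lesssim\Phi_y(\xi)$. So \eqref{e:Poinc} gives $|Z|\lesssim S_k^{(1)}$.

Clearly $\nu(A_k\cap\{u\le2K_1\})\lesssim\bar\nu([k,k+1))\lesssim S_k$. For the remaining mass, test $\LL u=\nu$ with $\eta\min\{1,(u/K_1-1)^+\}$,
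where $\eta$ is supported in $A_k^{(1)}$ and equals $1$ on $A_k$. This gives
$$\nu(A_k\cap\{u>2K_1\})\lesssim\int_{Z\cap\{u<2K_1\}}|\nabla u|^p+\int_Z\big(|\nabla u|^{p-1}+u^{p-1}\big).$$
In the first integral $\varphi\approx1$ and $|\nabla u|^p\lesssim1+\Phi_y(\xi)$, so this integral is $\lesssim S_k^{(1)}$.
The second integrand is at most $\delta\,(u^{-1-\eps}|\nabla u|^p+u^{(1+2\eps)(p-1)})+C_\delta$.
Apply Lemma \ref{l:peak} and divide by $D(k)$. For every $\vartheta>0$ we obtain
$$\hat T_k\le C_\vartheta\hat S_k^{(1)}+\vartheta\max_{|j-k|\le3}\hat T_j .$$
Since $\hat T_j\lesssim1/D(j)\lesssim e^{Cj}$, inequality \eqref{e:iter} applies when $\vartheta$ is small. It gives
$\hat T_k\lesssim\sum_j2^{-|j-k|/3}\hat S_j+2^{-k/3}$. Both claims follow, because $\hat S_j\lesssim1$.
\end{proof}

\subsection{The measure controls the defect}

Let $h>0$ be a radial solution. Put $\zeta=v-\log h$, $Y_h=F_h\e$ and $b=N-p+py_h=H'(F_h)$. Subtracting the equations \eqref{e:cyl} for $u$ and $h$, we get
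\begin{equation}\label{e:diff}
-\dv(X-Y_h)-b\,(X-Y_h)\cdot\e=(p-1)\mathcal B(X,Y_h)+\tilde\nu .
\end{equation}

\begin{lemma}[\textsf{Caccioppoli-type inequality}]\label{l:Cacc}
Let $k\ge t_0+3$. Suppose that $|y_h|\lesssim1$ and $h\approx U$ on $[k-1,k+2]$. Then
$$S_k\lesssim T_k^{(3)}+\int_{A_k^{(1)}}\Phi_{y_h}\big(\min\{|\zeta|,1\}\big).$$
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{y_h}$ and $s=\max\{2,p\}$. The function $\zeta$ is bounded below. Choose a constant $\ell\ge1$ such that $\zeta\ge\ell$ implies $u>K_0m(e^k)$.
Since $\Phi(\nabla\zeta)\lesssim1+|\nabla v|^p$, Lemma \ref{l:peak} gives
$$\int_{A_k^{(1)}\cap\{\zeta\ge\ell\}}\Phi(\nabla\zeta)\lesssim T_k^{(3)} .$$
Test \eqref{e:diff} with $\eta^s\chi(\zeta)$, where $\chi(\zeta)=e^{\Gamma\min\{\zeta,\ell\}}-1$ and $\eta$ is as in the last proof.
On $\{\zeta<\ell\}$ we have $\chi\le\chi'/\Gamma$. So for large $\Gamma$ the term with $\mathcal B$ is absorbed there, by \eqref{e:alg}. We obtain
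$$\int\eta^s\Phi(\nabla\zeta)\lesssim T_k^{(3)}+\int\eta^{s-1}|\chi(\zeta)|\,|X-Y_h| .$$
Young's inequality for $\Phi$ bounds the last integrand by
$\delta\eta^s\Phi(\nabla\zeta)+C_\delta\eta^s\Phi(|\chi|/\eta)$, and $\eta^s\Phi(|\chi|/\eta)\le\Phi(|\chi|)$.
Also $|\chi(\zeta)|\lesssim\min\{|\zeta|,1\}$. This bounds $\int_{A_k}\Phi(\nabla\zeta)$ as required. Finally, $\bar\nu([k,k+1))\lesssim T_k$, and
$$E=\int\mathcal B(X,Y_h)\,d\pi_t-\mathcal B(F\e,Y_h)\lesssim\int\Phi(\nabla\zeta)\,d\omega$$
by \eqref{e:Um}.
\end{proof}

The next lemma is close to results of Fraas and Pinchover \cite{FP}, and uses their dilation method.

\begin{lemma}\label{l:sym}
If $V$ satisfies $(V_1)$ on $\R^N\setminus\{0\}$, then every positive solution of $\LL u=0$ on $\R^N\setminus\{0\}$ is radial.
\end{lemma}

\begin{proof}
Let $\overline u(t)$ and $\underline u(t)$ be the maximum and the minimum of $u(t,\cdot)$. Let $c$ be the supremum of $\overline u/\underline u$ over all $t$,
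all such $V$ with the given $\Lambda$, and all positive solutions. By the Harnack inequality $c<\infty$. By translation in $t$, weak-$*$ compactness of the potentials
and the $C^{1,\alpha}$ estimates, $c$ is attained by some pair $(V,u)$ at $t=0$.

Let $t_1<0<t_2$. Let $h_1$ and $h_2$ be the solutions on $t_1<t<t_2$ with boundary values $\overline u$ and $c\underline u$.
They exist between multiples of $u$, and they are radial by uniqueness. Comparison gives $\overline u\le h_1\le h_2\le c\underline u$.
So $h_1$ and $h_2$ touch at $t=0$, and they coincide by uniqueness for \eqref{e:Ric}. Since $t_1$ and $t_2$ are arbitrary, $h:=\overline u=c\underline u$ is a radial solution on $\R$.

As $V\neq0$, there is a sphere on which $h'\neq0$. Near any point of this sphere where $u=h$, the function $h-u\ge0$ solves a uniformly elliptic linear equation.
By the strong maximum principle it vanishes near that point. Hence $u=h$ on the whole sphere, and $c=1$.
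\end{proof}

\begin{lemma}\label{l:flat}
$(i)$ For every $\delta>0$ there are $l$ and $\delta'>0$ such that $S_k\le\delta$ whenever $k\ge t_0+l$ and $T_k^{(l)}\le\delta'$.

\noindent$(ii)$ There is $l_0$ such that, if $k\ge t_0+l_0$ and $|F|\ge c_*/2$ on $[k-l_0,k+l_0]$, then
\begin{equation}\label{e:flat}
\hat S_k\le l_0\,\hat T_k^{(l_0)}+\tfrac12\max_{|j-k|\le l_0}\hat S_j .
\end{equation}
\end{lemma}

\begin{proof}
We argue by contradiction, with functions $u_n$ and indices $k_n\ge t_0+n$. Translate $k_n$ to $0$ and arrange that $U_n(0)=1$.
We pass to subsequences freely. In particular, the translated coefficients $a_n$ converge weakly-$*$.

$(i)$ Suppose that $T_j\to0$ for every $j$, while $S_0\ge\delta$. On a compact set, for each constant $L$, the truncations $\min\{u_n,L\}$ are bounded away from zero
and satisfy $-\Delta_p\min\{u_n,L\}\ge-C_L$ in the original variables. So they are locally bounded in $W^{1,p}$, and their $p$-Laplacians are locally bounded as measures.
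By the theorem of Boccardo and Murat \cite{BM}, under these two conditions a subsequence converges a.e.\ together with its gradients.
By Lemma \ref{l:peak}, the integrals of $u_n^{p-1}+|\nabla u_n|^{p-1}$ over $\{u_n>L\}$ tend to zero when $L$ is large.

Thus $u_n$ converges a.e.\ to a locally bounded positive solution $u_\infty$ of the limit equation on the whole cylinder. By Lemma \ref{l:sym}, $u_\infty$ is radial.
Let $h_n$ be the radial solution for $a_n$ with the Cauchy data of $u_\infty$ at $t=0$. By \eqref{e:Ric}, $h_n\to u_\infty$ in $C^1_{loc}$.
Hence $\log(u_n/h_n)\to0$ a.e., and Lemma \ref{l:Cacc} gives $S_0\to0$. This is a contradiction.

$(ii)$ Suppose that \eqref{e:flat} fails with $l_0=n$. Put $\delta_n^2=S_0>0$ and $d_n(t)=D(k_n+t)/D(k_n)$. Then $d_n\to d$ locally uniformly, and
\begin{equation}\label{e:contra}
S_j\lesssim\delta_n^2\,d_n(j),\qquad T_j\lesssim\delta_n^2\,d_n(j)/n\qquad(|j|\le n).
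\end{equation}
The sequence $\delta_n$ is bounded, so $T_j\to0$. By $(i)$, $\delta_n\to0$.

\emph{Step 1: blow-up.} Let $h_n$ be the radial solution with $h_n(0)=1$ and $F_{h_n}(0)=F_n(0)$. By \eqref{e:avg}, \eqref{e:drift} and Gronwall's lemma,
$$F_n-F_{h_n}=O(\delta_n^2),\qquad y_n-y_{h_n}=O(\delta_n^2),\qquad\log(U_n/h_n)=O(\delta_n^2)$$
on compact intervals. Moreover $y_{h_n}\to y_\infty$ locally uniformly, with $|y_\infty|\approx1$. Put
$$\zeta_n=\log\frac{u_n}{h_n},\qquad\varphi_n=\frac{1-e^{-M\zeta_n}}{M\delta_n} .$$
Then $|\delta_n\varphi_n|\lesssim1$, the spherical means of $\varphi_n$ are $O(\delta_n)$, and $\delta_n\nabla\varphi_n=e^{-M\zeta_n}\nabla\zeta_n$. By \eqref{e:contra},
$$\int_{A_j}e^{-M\zeta_n}\Phi_1(\nabla\zeta_n)\lesssim\delta_n^2\,(d(j)+o(1)),$$
with a constant independent of $j$. So the part of $\nabla\varphi_n$ on $\{|\nabla\zeta_n|\le1\}$ is bounded in $L^2_{loc}$, and the remaining part is
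$O(\delta_n)$ in $L^1_{loc}$. Inequality \eqref{e:Poinc} with $s=2$, applied to $\delta_n\varphi_n$, bounds $\varphi_n$ in $L^2_{loc}$.
It follows that both $\varphi_n$ and $\varphi_n^2$ are bounded in $W^{1,1}_{loc}$. Hence $\varphi_n\to\varphi$ in $L^2_{loc}$, where $\varphi$ has zero spherical means and
\begin{equation}\label{e:phibound}
\int_{A_j}(\varphi^2+|\nabla\varphi|^2)\lesssim d(j)\qquad(j\in\mathbb Z).
\end{equation}

Test \eqref{e:diff} with $\eta\,e^{-M\zeta_n}$, where $\eta$ is smooth and compactly supported. This gives
$$\int e^{-M\zeta_n}(X_n-Y_{h_n})\cdot(\nabla\eta-b_n\eta\,\e)=O(\delta_n^2).$$
Divide by $\delta_n$ and use \eqref{e:lin}. With $b=N-p+py_\infty$, $\varrho=\exp\int_0^tb$ and $\alpha=|y_\infty|^{p-2}$, the limit equation is
$$(p-1)(\varrho\alpha\varphi_t)_t+\varrho\alpha\,\Delta_\omega\varphi=0 .$$

\emph{Step 2: $\varphi=0$.} Otherwise some nonconstant spherical harmonic has a coefficient $\phi(t)\not\equiv0$. It solves $(\varrho\alpha\phi')'=c\varrho\alpha\phi$ with $c>0$.
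The function $Q=\varrho\alpha\phi\phi'$ is strictly increasing, and $Q'=\varrho\alpha(\phi'^2+c\phi^2)\gtrsim|Q|$. After reflecting $t$ if necessary,
$Q$ is positive and grows exponentially for large $t$. There are two cases.

If $D(k_n)\to0$, then the translates of $F_g$, $F_\psi$ and $F_n$ have the same limit. From $D'=-H(F_\psi)+H(F_g)$ we get $d'=-bd$, that is, $d=1/\varrho$.
Now \eqref{e:phibound} shows that $\int_j^{j+1}Q\lesssim1$. This is a contradiction.

If $D(k_n)$ stays away from zero, then $d$ is bounded. For large $t$ the function $z=\alpha\phi'/\phi$ is positive and solves $z'=c\alpha-bz-z^2/\alpha$.
Since $\alpha\approx1$ and $b$ is bounded, $z$ stays above a positive constant. So $|\phi|$ grows exponentially, which again contradicts \eqref{e:phibound}.

\emph{Step 3.} We have $\min\{|\zeta_n|,1\}\lesssim\delta_n|\varphi_n|$. Lemma \ref{l:Cacc} and \eqref{e:contra} now give
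$$\delta_n^2=S_0\lesssim T_0^{(3)}+\delta_n^2\int_{A_0^{(1)}}\varphi_n^2=o(\delta_n^2),$$
which is impossible.
\end{proof}

The point of the next statement is that its constants do not depend on the length of $J$.

\begin{proposition}\label{p:ST}
There are $l$ and $\delta_0>0$ such that, for every finite interval $J\subset[t_0+l,\infty)$ of integers,
$$\sum_{\dist(j,J)\le l}\hat T_j\le\delta_0\qquad\mbox{implies}\qquad\sum_{j\in J}\hat S_j\le\frac18 .$$
\end{proposition}

\begin{proof}
Let $J'$ be the $l_1$-neighbourhood of $J$, and let $l>l_0+l_1$. Call $k\in J'$ exceptional if $|F|<c_*/2$ somewhere on $[k-l_0,k+l_0]$.
Apply \eqref{e:iter} on $J'$, with $b_k=\hat S_k$ for exceptional $k$ and with \eqref{e:flat} for the other $k$. Since $\hat S_j\lesssim1$,
$$\sum_{j\in J}\hat S_j\lesssim\delta_0+2^{-l_1/l_0}+\sum_{k\ \rm exceptional}\hat S_k .$$
The constant does not depend on $l$ or $l_1$. Fix $l_1$ large. If $a>0$ there are no exceptional indices, and we are done.

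Let $a<0$, so that $D\approx1$. Given $\delta>0$, take $l$ large and $\delta_0$ small. By Lemma \ref{l:flat}$(i)$, $S_j\le\delta$ on the $(l_0+1)$-neighbourhood of $J'$.
In that range $S([s,t])\le\delta(t-s+2)$, and $F'\ge\frac1{2\Lambda}-S$ as long as $|F|\le c_*$. Take $\delta$ small.
Once $F$ exceeds $-c_*/2$, it then stays above $-c_*$, reaches $c_*$ within a bounded time, and stays above $c_*/2$ afterwards.
So the number of exceptional indices is bounded independently of $\delta$ and $J$, and their contribution is $O(\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:GREEN}}

By \eqref{e:local}, we have to show that $m(r)$ is comparable to the sum of the last three terms in \eqref{e:GREEN}.
Both sides change by bounded factors when $r\ge2$ does. So we may take $r=e^k$ with an integer $k\ge t_0$.
By Lemma \ref{l:local}, the mass in $2\le|z|<e^{t_0}$ contributes at most a multiple of $c_0(u)g$. By \eqref{e:Kdiag} and \eqref{e:Um}, it remains to prove that
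$$\Sigma:=\sum_{t_0\le j\le k}\hat T_j\,e^{(p-1)(P_-(j)-P_-(k))}+\sum_{j>k}\hat T_j\,e^{(p-1)(P_+(j)-P_+(k))}
+e^{P_-(t_0)-P_-(k)}+\liminf_{j\to\infty}e^{P_+(j)-P_+(k)}$$
is bounded above and below by positive constants.

\paragraph{Upper bound for $\Sigma$.}
By Lemma \ref{l:growth}, the last two terms are bounded. By the same lemma and Proposition \ref{p:TS},
$P_-(k)-P_-(j)\ge c\sum_{i=j}^k\hat T_i-C$ for $j\le k$. So the first sum is at most
$$C\sum_{j\le k}\hat T_j\exp\Big(-c\sum_{i=j}^k\hat T_i\Big)\le C\int_0^\infty e^{-cs}ds .$$
The second sum is estimated in the same way.

\paragraph{Lower bound for $\Sigma$.}
Fix a large number $L$, and suppose that $\Sigma$ is small in terms of $L$, $l$ and $\delta_0$. Let $k_1<k$ be the largest and $k_2>k$ the smallest integer such that
$$P_-(k_1)\le P_-(k)-L,\qquad P_+(k_2)\le P_+(k)-L .$$
These integers exist because the last two terms of $\Sigma$ are small. Recall that $P_\pm$ have bounded oscillation on unit intervals.
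Hence $k_1\ge t_0+l$, and the exponential factors in the two sums are at least $c(L,l)>0$ for $k_1-l\le j\le k_2+l$.
So Proposition \ref{p:ST} applies, and $\int_{[k_1,k_2]}dS/D\le\frac18$.

Suppose that $\theta(k)\le\frac12$. By \eqref{e:logistic}, $\theta\le\frac58$ on $[k_1,k]$, and
$$\int_{k_1}^kD\theta\lesssim\int_{k_1}^k\varkappa D\theta(1-\theta)\le\frac98 .$$
Lemma \ref{l:growth} gives $L\le P_-(k)-P_-(k_1)\le C$, where $C$ does not depend on $L$.
If $\theta(k)>\frac12$, then $\theta\ge\frac38$ on $[k,k_2]$, and in the same way $L\le P_+(k)-P_+(k_2)\le C$.
For $L>C$ both cases are impossible. Hence $\Sigma\gtrsim1$.\qed

\section{Proof of Theorem \ref{t:MAIN}}

In this section constants may also depend on $f$, $q$ and the given super-solution.

Suppose first that \eqref{e:MAIN} has a positive super-solution in $B_\rho^c$. We may assume that $\log\rho$ is an integer.
By Lemma \ref{l:radial}$(iv)$, replacing the inner radius $1$ by $\rho$ changes $g$, $\psi$ and $w$ only by bounded factors near infinity.
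The conditions of the theorem concern only large $|x|$. So, after a dilation, we may take $\rho=1$.
By Theorem \ref{t:GREEN}, the super-solution lies above a small multiple of $g$ in $B_2^c$, and that multiple is a sub-solution.
Exhaustion by annuli gives a positive solution between the two. This proves the assertion about solutions.

After one more dilation, we may therefore assume in the next two subsections that $u>0$ is a solution in $B_1^c$. Thus $\nu=fu^q\in L^\infty_{loc}$.
By Lemma \ref{l:growth}, \eqref{e:Um} and Theorem \ref{t:GREEN},
\begin{equation}\label{e:apriori}
g\lesssim m\lesssim\psi\quad\mbox{on }[2,\infty),\qquad\sum_{j\ge1} k_j\,\nu(A_j)<\infty .
\end{equation}
We denote by $I_{\pm,j}$ the part of $I_\pm$ taken over $A_j$. Note that $k_{j+1}\approx k_j$.

\subsection{Necessity: super-homogeneous case $q>p-1$}

Let $z_k=(m(e^k)/g(e^k))^{p-1}$. Theorem \ref{t:GREEN} gives
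$$z_k\gtrsim Z_k:=1+\sum_{j=1}^kz_j^\beta I_{-,j} .$$
Hence $I_{-,k}\lesssim(Z_k-Z_{k-1})Z_k^{-\beta}$. Since $\beta>1$, we get $\sum_kI_{-,k}\lesssim\int_1^\infty Z^{-\beta}dZ<\infty$.

Next fix $x$ with $|x|=r\ge2$, and let $\rho_j=4^{-j}r/16$. We have $\nu\ge i(\rho_j)^qf$ on $B(x,\rho_j)$. So \eqref{e:incr} gives
$$\sum_{j\ge0}\Big(\rho_j^{p-N}\int_{B(x,\rho_j)}f\Big)^{\frac1{p-1}}\lesssim
\sum_{j\ge0}\frac{i(\rho_j)-i(4\rho_j)+4^{-jp'}i(4\rho_j)}{i(\rho_j)^\beta}\lesssim m(r)^{1-\beta}.$$
By the first claim of Lemma \ref{l:local}, the radii between $r/16$ and $r/4$ contribute $O(m(r)^{1-\beta})$ as well.
Therefore $\W f\lesssim m^{1-\beta}\lesssim g^{1-\beta}$.

\subsection{Necessity: sub-homogeneous case $q<p-1$}

\paragraph{Case $0<q<p-1$.}
Let $z_k=(m(e^k)/\psi(e^k))^{p-1}$. Now $z_k\gtrsim Z_k:=\sum_{j\ge k}z_j^\beta I_{+,j}$. If $Z_k=0$, then $I_{+,j}=0$ for all $j\ge k$. Otherwise
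$I_{+,k}\lesssim(Z_k-Z_{k+1})Z_k^{-\beta}$. Since $\beta<1$, we get $\sum_kI_{+,k}\lesssim\int_0^{Z_1}Z^{-\beta}dZ<\infty$.

To bound $\kappa_j$ we use an argument from \cite{CV}. On the support of $\nu$ put
$$\mathcal M\lambda(x)=\sup_{s\le|x|/4}\frac1{\nu(B(x,s))}\int_{B(x,s)}\lambda .$$
Then $\W\lambda\le(\mathcal M\lambda)^{1/(p-1)}\W\nu\lesssim(\mathcal M\lambda)^{1/(p-1)}u$. The Besicovitch covering theorem gives
$\nu(\{\mathcal M\lambda>s\})\lesssim\|\lambda\|/s$. Hence
$$\int_{A_j}f(\W\lambda)^qdx\lesssim\int_{A_j}(\mathcal M\lambda)^\beta d\nu\lesssim\|\lambda\|^\beta\,\nu(A_j)^{1-\beta}.$$
Thus $\kappa_j^{1/(1-\beta)}\lesssim\nu(A_j)$, and \eqref{e:apriori} completes the proof.

\paragraph{Case $q\le0$.}
Let $\lambda$ be the restriction of $fu^q$ to $A_j^{(1)}$. By \eqref{e:local} and \eqref{e:apriori}, $u\lesssim\psi+\W\lambda$ on $A_j$.
So $f(\psi+\W\lambda)^q\lesssim fu^q$ there, and $\kappa_j\lesssim\nu(A_j^{(1)})$. Again \eqref{e:apriori} applies.

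\subsection{Existence}

\begin{proposition}\label{p:exist}
Let $0\le\nu\in L^\infty_{loc}(\R^N)$ vanish for $|x|<2$, and suppose that $\sum_{j\ge1}k_j\nu(A_j)<\infty$. Let $h=g$ or $h=\psi$.
Then $\LL u=\nu$ has a solution $u\ge h$ in $B_1^c$ such that
$$u(x)\approx h(x)+\W\nu(x)+\Big(\int K(|x|,|z|)\,d\nu(z)\Big)^{\frac1{p-1}}\qquad(|x|\ge2).$$
\end{proposition}

\begin{proof}
Given $R>2$, solve $F'=-H(F)-a-\delta$ with $F(0)=1/\delta$. By \eqref{e:z} below, as $\delta\to0$ this solution tends to $F_\psi$ from below, locally uniformly on $(0,\log R]$.
For small $\delta$ we obtain a radial function $\Psi_R$, positive on $[1,R]$, such that
$$\LL\Psi_R\ge c(R)>0,\qquad F_g<F_{\Psi_R}<F_\psi\ \mbox{ at }r=R,\qquad\frac{\Psi_R(2)}{\Psi_R(R)}\le\frac{2\psi(2)}{\psi(R)} .$$

Let $\nu_n$ be the restriction of $\nu$ to $|x|<n$. Choose $L$ so large that $L\Psi_n\ge h$ and $\LL(L\Psi_n)\ge\nu$ for $1\le|x|\le n$.
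Continue $L\Psi_n$ to $r>n$ as a radial solution whose Riccati variable starts at a value $F_0\in[F_g,F_{\Psi_n}]$. The derivative jumps downwards at $r=n$,
so the result is a super-solution of $\LL u=\nu_n$.

If $h=g$, take $F_0=F_g$. If $h=\psi$, note that the ratio of the continuation to $\psi$ decreases to a limit. By Lemma \ref{l:radial}$(iv)$, this limit is
zero for $F_0=F_g$ and positive otherwise. It depends continuously on $F_0$, by monotone and dominated convergence in $\int^\infty(y_\psi-y)\,dt$.
Enlarging $L$ if necessary, we choose $F_0$ so that the limit equals $1$.

In both cases the super-solution lies above $h$. Hence $\LL u_n=\nu_n$ has a solution $u_n\ge h$ with $u_n=h$ on $|x|=1$ and $c_\infty(u_n)=c_\infty(h)$.
By Theorem \ref{t:GREEN},
$$\max_{|x|=R}u_n\le C_1\,c_0(u_n)\,g(R)+C(R),$$
where neither constant depends on $n$, and $C_1$ does not depend on $R$. Comparison with a multiple of $\Psi_R$ on $1<|x|<R$ gives
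$$c_0(u_n)\le2C_1\psi(2)\frac{g(R)}{\psi(R)}\,c_0(u_n)+C'(R).$$
Taking $R$ large, we see that $c_0(u_n)$ is bounded. So the $u_n$ are locally bounded, and a subsequence converges in $C^1_{loc}$ to a solution $u\ge h$.
Theorem \ref{t:GREEN}, applied to $u_n$, gives the upper bound. Applied to $u$, it gives the lower bound.
\end{proof}

Since $\psi/g$ is increasing,
\begin{equation}\label{e:Kbound}
K(r,s)\le\frac{\min\{g(r)\psi(s),\,\psi(r)g(s)\}^{p-1}}{w(s)} .
\end{equation}
We may assume that $f=0$ for $|x|<e^2$. As $q\ne p-1$, it is enough to find $u>0$ with $\LL u\gtrsim fu^q$. A suitable multiple of $u$ is then a super-solution.

\paragraph{Case $q>p-1$.}
Take $\nu=fg^q$ and $h=g$. Proposition \ref{p:exist} applies, because $I_-<\infty$ and $g\lesssim\psi$.
By hypothesis $\W\nu\approx g^\beta\,\W f\lesssim g$. By \eqref{e:Kbound}, $\int K\,d\nu\le I_-\,g^{p-1}$. So $u\approx g$ and $\LL u\approx fu^q$.

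\paragraph{Case $0<q<p-1$.}
Put $\nu_0=0$ and $\nu_{n+1}=f(\psi+\W\nu_n)^q$. This sequence increases. By the definition of $\kappa_j$ and Young's inequality,
$$\nu_{n+1}(A_j)\le C\int_{A_j}f\psi^q\,dx+C_\delta\,\kappa_j^{1/(1-\beta)}+\delta\,\nu_n(A_j^{(1)}).$$
For small $\delta$ this bounds $\sum_jk_j\nu_n(A_j)$ uniformly in $n$. Hence the limit satisfies $\nu=f(\psi+\W\nu)^q$ and $\sum_jk_j\nu(A_j)<\infty$.

If $\nu\in L^s_{loc}$ with $s\ge1$, then summation over dyadic radii gives $\W\nu\in L^{s(p-1)}_{loc}$, and so $\nu\in L^{s/\beta}_{loc}$.
After finitely many steps $s>N/p$. Then $\W\nu$ and $\nu$ are locally bounded. Proposition \ref{p:exist} with $h=\psi$ and \eqref{e:Kbound} give a solution
$u\approx\psi+\W\nu$ of $\LL u=\nu$. Thus $\LL u\approx fu^q$.

\paragraph{Case $q\le0$.}
Choose $\lambda_j$, supported in $A_j^{(1)}$, which attains $\kappa_j$ up to an error $2^{-j}/k_j$. Put
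$$\nu=\sum_{j\ge2}\big(\lambda_j+\chi_{A_j}f\,(\psi+\W\lambda_j)^q\big).$$
Proposition \ref{p:exist} with $h=\psi$ gives a solution with $u\gtrsim\psi+\W\lambda_j$ on $A_j$. Hence $\LL u=\nu\gtrsim fu^q$.

The proof of Theorem \ref{t:MAIN} is complete.\qed

\subsection{Proof of Corollary \ref{c:INT}}

Put $f_j=e^{j(p-N)}\int_{A_j}f\,dx$, and evaluate $g$ and $\psi$ at $r=e^j$. By \eqref{e:Kdiag} and $D\lesssim1$,
$$g^{q-p+1}f_j\lesssim I_{-,j},\qquad\psi^{q-p+1}f_j\lesssim I_{+,j},\qquad k_j\psi^{p-1}\gtrsim e^{j(p-N)} .$$
If $q>p-1$, then $(\W f)^{p-1}\lesssim f_j^{(1)}$ on $A_j$. So $I_-<\infty$ implies the second condition in $(i)$.

By the proof of \eqref{e:WLs} and the assumption on $f$, the mean of $(\W\lambda)^{p-1}$ over $A_j$ with respect to $f\,dx$ is $\lesssim e^{j(p-N)}\|\lambda\|$.
If $0<q<p-1$, Jensen's inequality gives $\kappa_j\lesssim e^{j(p-N)\beta}\int_{A_j}f$. Hence
$$k_j\kappa_j^{1/(1-\beta)}\lesssim I_{+,j}\,(\psi^{q-p+1}f_j)^{\beta/(1-\beta)}\lesssim I_{+,j}^{1/(1-\beta)} .$$
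So $I_+<\infty$ implies the second condition in $(ii)$.

Let $q\le0$. The choice $\lambda=0$ gives $k_j\kappa_j\lesssim I_{+,j}$. Conversely, if $\|\lambda\|\ge e^{j(N-p)}\psi^{p-1}$, then $k_j\|\lambda\|\gtrsim1$.
Otherwise $\W\lambda\lesssim\psi$ on a subset of $A_j$ which carries half of the mass of $f$. Therefore $k_j\kappa_j\gtrsim\min\{1,I_{+,j}\}$, and the two series converge together.\qed

\appendix
\section{Appendix: Radial solutions}

For the Riccati technique and principal solutions of half-linear equations we refer to \cite{DR}.

\paragraph{Proof of Lemma \ref{l:radial}.}
$(i)$ For large $|F|$, equation \eqref{e:Ric} gives $F'\le-c|F|^{p'}$. So a solution which becomes very negative tends to $-\infty$ in finite time.
Every solution is bounded above by a fixed constant after time $1$. By $(V_2)$, the initial values of solutions defined on $[0,\infty)$ therefore form
a nonempty closed set which is bounded below. Its minimum is $F_g(0)$. The function $F_\psi$ is the solution with $F_\psi(0+)=+\infty$.
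It is unique, because $z=1/y$ satisfies the locally Lipschitz equation
\begin{equation}\label{e:z}
z'=1+\frac{N-p}{p-1}\,z+\frac{a}{p-1}\,|z|^p .
\end{equation}
It stays above $F_g$. The identity $D'=-H(F_\psi)+H(F_g)$ gives $|D'|\lesssim D$.

Let $F$ be admissible, and let $F_1$ be the solution of \eqref{e:Ric} with $F_1(t_1)=F(t_1)$. Then $F_1\ge F$ to the right of $t_1$, and $F_1\le F$ to the left.
If $F(t_1)<F_g(t_1)$, then $F_1$ exists on $[0,\infty)$, since it cannot tend to $-\infty$ backwards in time. This contradicts the minimality of $F_g$.
If $F(t_1)>F_\psi(t_1)$, then $F_1$ is finite and larger than $F_\psi$ on $(0,t_1]$. This contradicts the uniqueness of $F_\psi$.
The first argument also shows that every solution defined near infinity lies on or above $F_g$.

$(ii)$ Choose $c_*$ so that $|H(F)|\le\frac1{2\Lambda}$ for $|F|\le c_*$.
If $a>0$ and $p\le N$, then $F_\psi'\le-\frac1{2\Lambda}$ as long as $F_\psi\ge-c_*$. So $F_\psi\le-c_*$ from some $t_0$ on.
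If $a>0$ and $p>N$, then $F_g'\le-\frac1{2\Lambda}$ whenever $F_g\le c_*$. Since $F_g$ is bounded, $F_g>c_*$.
If $a<0$, solutions can cross the levels $\pm c_*$ only upwards. So $F_\psi\ge c_*$. Moreover, a solution which starts at $-c_*$ exists for all later times, whence $F_g\le-c_*$.

$(iii)$ If $a>0$, then $H''\approx1$ and $dy/dF\approx1$ on $[F_g,F_\psi]$, and the claims follow. If $a<0$, then $D\approx1$ and $dy/dF\approx1$ near both endpoints.
This gives the first two claims. The third expression is a concave Lipschitz function of $\theta$ which vanishes at $0$ and $1$ and is $\gtrsim1$ at $\frac12$.

$(iv)$ For a solution $F=F_g+\theta D$ of \eqref{e:Ric} we have $\theta'=\varkappa D\theta(1-\theta)$, and $\varkappa\approx1$ also for small negative $\theta$.
If $\int^\infty D$ were finite, a solution starting slightly below $F_g$ would exist for all later times. This is impossible. So $\int^\infty D=\infty$, and $\psi/g\to\infty$ by $(iii)$.

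Now let $\psi_R$ be the large solution for a large inner radius $R$, and let $D_R=F_{\psi_R}-F_g$. By $(i)$, $F_h=F_g+\theta D_R$ with $0<\theta\le1$.
The logistic equation shows that $\theta$ increases and that $\int^\infty D_R(1-\theta)<\infty$. Hence $F_h-F_g\approx D_R$ and $h\approx\psi_R$ for large $t$.
The same holds with $\psi$ in place of $h$.\qed

\paragraph{The examples in Remark \ref{r:ex}.}
If $a\equiv\mu<C_H$, then $F_g\equiv\gamma_-^{[p-1]}$, and $F_\psi\to\gamma_+^{[p-1]}$ exponentially fast. Hence $g=r^{\gamma_-}$, $\psi\approx r^{\gamma_+}$ and $D\approx1$.

If $a=C_H+\epsilon t^{-2}$, substitute $y=\gamma_*+z/t$ in \eqref{e:Ric}. For bounded $z$ this gives
$$t\,z'=-\frac p2(z-\alpha_-)(z-\alpha_+)+O(1/t).$$
In the variable $\log t$ this is an exponentially small perturbation of an autonomous equation with two hyperbolic equilibria. So there are solutions
$z=\alpha_\pm+O(t^{-c})$ with $c>0$. The ratio of the corresponding radial solutions is unbounded. By Lemma \ref{l:radial}$(iv)$,
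$$g\approx r^{\gamma_*}(\log r)^{\alpha_-},\qquad\psi\approx r^{\gamma_*}(\log r)^{\alpha_+},\qquad D\approx1/\log r .$$
The formulas for $K$ and $I_\pm$ now follow from \eqref{e:Kdiag}.

\end{document}
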